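\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\E}{\mathsf{E}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Zv}{\mathbf{Z}}
\newcommand{\Uv}{\mathbf{U}}
\newcommand{\Vv}{\mathbf{V}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\CN}{\mathrm{CN}}
\newcommand{\Rcs}{R_\mathrm{CS}}
\newcommand{\Rpdf}{R_\mathrm{PDF}}
\newcommand{\Dpdf}{\Delta_\mathrm{PDF}}
\newcommand{\Jcs}{J_\mathrm{CS}}

\begin{document}

\title{A Short Proof of the Capacity Approximation\\ for the MIMO Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complex Gaussian relay channel is considered with $t_1$ antennas at the sender, $r_2$ receiving antennas at the relay, and $r_3$ antennas at the receiver. Jin and Kim proved that the partial decode--forward rate is at most $\min(t_1,r_2)$ bits below the cutset bound. This theorem is derived here from the chain rule and a single use of the fact that conditioning reduces entropy. The proof applies to every input distribution, and so requires neither the optimality of Gaussian inputs nor any matrix inequality. A variant lowers the gap to $\min(t_1,r_2,r_3)$ bits, which is the exact worst case for every antenna configuration.
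\end{abstract}

\section{Introduction}

In the relay channel of van der Meulen~\cite{vdM}, a third node helps a sender convey a message to a receiver. The basic bounds on its capacity go back to Cover and El Gamal~\cite{CEG}. They include the cutset upper bound and the lower bound of partial decode--forward, in which the relay decodes one part of the message and the other part travels over the direct link. For the Gaussian channel with one antenna per node, the relation between these bounds is well understood.
\begin{itemize}
\item They differ by at most one bit~\cite{ADT}.
\item Splitting the message is unnecessary: it is enough to choose between decode--forward and direct transmission~\cite{EMZ}.
\end{itemize}

For multiple-antenna (MIMO) channels, Jin and Kim~\cite{JK} showed that splitting can bring an unbounded gain, and that the gap to the cutset bound is nevertheless at most $\min(t_1,r_2)$ bits. They gave two proofs, both of which take the auxiliary random variable to be a conditionally independent copy of the relay output. The first evaluates the entire lower bound. The second and shorter one reduces the gap to one mutual information term~\cite[Prop.~8]{JK} and evaluates only that term. In either case, one restricts the cutset bound to Gaussian inputs, computes the conditional covariance matrix of the sender's input given the relay's signals, rearranges the resulting determinants, and applies a determinant inequality.

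Auxiliary variables of the same kind are used, again with Gaussian inputs, for interference relay channels by Bassi, Piantanida, and Yang~\cite{BPY} and for general relay networks by Lim, Kim, and Kim~\cite{LKK}. In another direction, Gerdes et al.~\cite{GHWU} proved that Gaussian inputs maximize the partial decode--forward rate, and Hellings et al.~\cite{HGWU} expressed the best split of a given input covariance through generalized eigenvalues.

This note shows that all four of the steps above can be omitted. We keep the auxiliary variable of Jin and Kim, and their idea of isolating one loss term, but bound the loss by subtracting the relay output from its copy. The input cancels and only noise remains. The subtraction is borrowed from the one-bit gap argument for interference channels of Telatar and Tse~\cite{TT}, as presented in~\cite[Sec.~6.7]{EGK}. We add a projection, which yields the bounds $t_1$ and $r_2$ simultaneously. The results are as follows.
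\begin{itemize}
\item The additive gap of $\min(t_1,r_2)$ bits \cite[Th.~1]{JK} is proved in a few lines (Theorem~\ref{thm:add}).
\item The multiplicative gap of two \cite[Th.~2]{JK} is also proved without Gaussian inputs (Theorem~\ref{thm:mult}).
\item With a second projection, the additive gap is reduced to $\min(t_1,r_2,r_3)$ bits (Theorem~\ref{thm:sharp}). Neither this constant nor the factor of two can be improved (Proposition~\ref{prop:tight}).
\end{itemize}
The separate results of~\cite{JK} on compress--forward and on noncoherent transmission are not revisited.

Section~\ref{sec:setup} gives the model and the statements, and Section~\ref{sec:pdf} gives the proofs. The proof of the main theorem is contained entirely in Section~\ref{sec:add}.

Logarithms are to base two. We write $|A|$ for a determinant, $I_r$ for the identity matrix of order $r$, and $\CN(0,K)$ for the circularly symmetric Gaussian distribution with covariance $K$, whose differential entropy is $\log|\pi e K|$.

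\section{Problem Setup and Main Results}\label{sec:setup}

The sender and the relay transmit $\Xv_1\in\mathbb{C}^{t_1}$ and $\Xv_2\in\mathbb{C}^{t_2}$. The relay and the receiver observe
\begin{align*}
\Yv_2 &= G_{21}\Xv_1+\Zv_2,\\
\Yv_3 &= G_{31}\Xv_1+G_{32}\Xv_2+\Zv_3,
\end{align*}
respectively. The gain matrices are fixed, and the noises $\Zv_2\sim\CN(0,I_{r_2})$ and $\Zv_3\sim\CN(0,I_{r_3})$ are independent. Each transmitter has average power at most $P$.

In the two standard bounds below, the inputs satisfy $\E\|\Xv_j\|^2\le P$ for $j=1,2$, and $(\Uv,\Xv_1,\Xv_2)$ is independent of $(\Zv_2,\Zv_3)$.

\begin{proposition}[{Cutset bound \cite[Th.~4]{CEG}}]
The capacity is at most
\begin{equation}\label{eq:cs}
\Rcs=\sup_{F(\xv_1,\xv_2)}\min\{I(\Xv_1,\Xv_2;\Yv_3),\,\Jcs\},
\end{equation}
where $\Jcs=I(\Xv_1;\Yv_2,\Yv_3|\Xv_2)$.
\end{proposition}

\begin{proposition}[{Partial decode--forward bound \cite[Th.~7]{CEG}, \cite[Th.~16.3]{EGK}}]
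The capacity is at least
\begin{equation}\label{eq:pdf}
\Rpdf=\sup_{F(\uv,\xv_1,\xv_2)}\min\{I(\Xv_1,\Xv_2;\Yv_3),\,J(\Uv)\},
\end{equation}
where $J(\Uv)=I(\Uv;\Yv_2|\Xv_2)+I(\Xv_1;\Yv_3|\Xv_2,\Uv)$.
\end{proposition}

These propositions serve only to connect $\Rcs$ and $\Rpdf$ to the capacity. The proofs compare the expressions \eqref{eq:cs} and \eqref{eq:pdf} directly. The main theorem is the following.

\begin{theorem}[Jin and Kim]\label{thm:add}
For all gain matrices and all $P$,
\[
\Dpdf:=\Rcs-\Rpdf\le\rank G_{21}\le\min(t_1,r_2).
\]
\end{theorem}

Its multiplicative companion is more informative at low power.

\begin{theorem}[Jin and Kim]\label{thm:mult}
For all gain matrices and all $P$, we have $\Rcs\le 2\Rpdf$.
\end{theorem}

The additive gap is also limited by the rank of the direct link. To our knowledge, this has not been stated before.

\begin{theorem}\label{thm:sharp}
For all gain matrices and all $P$,
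\[
\Dpdf\le\min(\rank G_{21},\rank G_{31})\le\min(t_1,r_2,r_3).
\]
\end{theorem}

\begin{proposition}\label{prop:tight}
Fix $t_1,t_2,r_2,r_3\ge1$ and $P>0$. Then
\[
\sup\Dpdf=\min(t_1,r_2,r_3)
\quad\text{and}\quad
\sup\frac{\Rcs}{\Rpdf}=2,
\]
where the suprema are over all gain matrices (with $\Rpdf>0$ in the second).
\end{proposition}

\section{Partial Decode--Forward}\label{sec:pdf}

The minima in \eqref{eq:cs} and \eqref{eq:pdf} have the same first term. It therefore suffices to find, for each input distribution, an auxiliary $\Uv$ for which $J(\Uv)$ is close to $\Jcs$. All differential entropies below are finite, by the presence of Gaussian noise and the power constraint.

\subsection{Additive Gap (Proof of Theorem~\ref{thm:add})}\label{sec:add}

Fix any $F(\xv_1,\xv_2)$ and let
\begin{equation}\label{eq:U}
\Uv=G_{21}\Xv_1+\Zv',
\end{equation}
where $\Zv'\sim\CN(0,I_{r_2})$ is independent of $(\Xv_1,\Xv_2,\Zv_2,\Zv_3)$. Replacing $\Yv_2$ by $\Uv$ does not change the distribution of $(\Xv_1,\Xv_2,\Yv_2,\Yv_3)$, so by the chain rule
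\begin{equation}\label{eq:chain}
\Jcs=I(\Xv_1;\Uv|\Xv_2)+I(\Xv_1;\Yv_3|\Xv_2,\Uv).
\end{equation}
Let $\Pi$ be the orthogonal projection onto the column space of $G_{21}$. Then
\[
\Uv-\Pi\Yv_2=\Zv'-\Pi\Zv_2\sim\CN(0,I_{r_2}+\Pi),
\]
and hence
\begin{align*}
\Jcs-J(\Uv)
&=I(\Xv_1;\Uv|\Xv_2)-I(\Uv;\Yv_2|\Xv_2)\\
&=h(\Uv|\Xv_2,\Yv_2)-h(\Zv')\\
&\le h(\Uv-\Pi\Yv_2)-h(\Zv')\\
&=\log|I_{r_2}+\Pi|=\rank G_{21}.
\end{align*}
The inequality holds because translation preserves entropy and conditioning reduces it. Taking the supremum over $F(\xv_1,\xv_2)$ proves the theorem.\hfill$\blacksquare$

\begin{remark}
The argument leaves the input distribution unchanged and does not use the formula for $\Yv_3$. The same gap thus holds under per-antenna constraints, peak constraints, or finite constellations. It also holds for any channel $F(\yv_3|\xv_1,\xv_2)$ to the receiver, provided that $\Yv_2$ and $\Yv_3$ are conditionally independent given the inputs.
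\end{remark}

\subsection{Multiplicative Gap (Proof of Theorem~\ref{thm:mult})}

As in~\cite{JK}, we use the two extreme choices $\Uv=\Xv_1$ and $\Uv=\emptyset$. For any input distribution, subadditivity of entropy gives
\begin{align*}
\Jcs&=h(\Yv_2,\Yv_3|\Xv_2)-h(\Zv_2)-h(\Zv_3)\\
&\le I(\Xv_1;\Yv_2|\Xv_2)+I(\Xv_1;\Yv_3|\Xv_2)\\
&=J(\Xv_1)+J(\emptyset).
\end{align*}
One of the two choices therefore has $J(\Uv)\ge\Jcs/2$. For this choice, the minimum in \eqref{eq:pdf} is at least half the minimum in \eqref{eq:cs}.\hfill$\blacksquare$

\subsection{Rank of the Direct Link (Proof of Theorem~\ref{thm:sharp})}

In view of Theorem~\ref{thm:add}, it remains to show that $\Dpdf\le\rank G_{31}$. We enlarge the auxiliary variable by a part of $\Xv_1$ about which the receiver learns nothing.

Here, and only here, we use the standard fact that jointly circularly symmetric Gaussian inputs suffice in \eqref{eq:cs}; see, e.g.,~\cite{WZH}. It holds because each term of the minimum is a (conditional) output entropy minus a constant, and the Gaussian distribution maximizes these entropies for given second moments.

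Fix such an input and define $\Uv$ by \eqref{eq:U}. Linear regression of $\Xv_1$ on $(G_{31}\Xv_1,\Xv_2,\Uv)$ gives matrices $A$, $B$, $D$ such that
\begin{equation}\label{eq:reg}
\Xv_1=AG_{31}\Xv_1+B\Xv_2+D\Uv+\Vv,
\end{equation}
where the residual $\Vv$ is independent of $(G_{31}\Xv_1,\Xv_2,\Uv)$. Since $\Vv$ is a function of $(\Xv_1,\Xv_2,\Zv')$, the pair $(\Uv,\Vv)$ is an admissible auxiliary in \eqref{eq:pdf}, and $\Vv$ is independent of $(\Xv_2,\Uv,\Yv_3)$. Consequently,
\begin{align*}
I(\Xv_1;\Yv_3|\Xv_2,\Uv,\Vv)
&=h(\Yv_3|\Xv_2,\Uv)-h(\Zv_3)\\
&=I(\Xv_1;\Yv_3|\Xv_2,\Uv).
\end{align*}

Let $Q$ be the orthogonal projection onto the column space of $G_{21}AG_{31}$, so that $\rank Q\le\rank G_{31}$. By \eqref{eq:reg}, the vector $(I_{r_2}-Q)G_{21}\Xv_1$ is a function of $(\Xv_2,\Uv,\Vv)$. Moreover,
\[
\Yv_2-Q\Uv-(I_{r_2}-Q)G_{21}\Xv_1=\Zv_2-Q\Zv'.
\]
Using \eqref{eq:chain} and $I(\Xv_1;\Uv|\Xv_2)=I(\Xv_1;\Yv_2|\Xv_2)$, we conclude that
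\begin{align*}
\Jcs-J(\Uv,\Vv)
&=I(\Xv_1;\Yv_2|\Xv_2)-I(\Uv,\Vv;\Yv_2|\Xv_2)\\
&=h(\Yv_2|\Xv_2,\Uv,\Vv)-h(\Zv_2)\\
&\le h(\Zv_2-Q\Zv')-h(\Zv_2)\\
&=\log|I_{r_2}+Q|\le\rank G_{31}.
\end{align*}
Taking the supremum over Gaussian inputs finishes the proof.\hfill$\blacksquare$

\subsection{Tightness (Proof of Proposition~\ref{prop:tight})}

The upper bounds are Theorems~\ref{thm:sharp} and~\ref{thm:mult}. For the lower bounds, put $d=\min(t_1,r_2,r_3)$. Let $G_{21}$ and $G_{31}$ have $g>0$ in their first $d$ diagonal positions and zeros elsewhere, and let $G_{32}$ have a single nonzero entry $b>0$. Write $s=g^2P/d$.

Given $\Xv_2$, the relay and the receiver see the first $d$ coordinates of $\Xv_1$ through statistically identical channels. Thus, for every $F(\uv,\xv_1,\xv_2)$,
\begin{align*}
J(\Uv)&=I(\Uv;\Yv_2|\Xv_2)+I(\Xv_1;\Yv_2|\Xv_2,\Uv)\\
&=I(\Xv_1;\Yv_2|\Xv_2)\le d\log(1+s),
\end{align*}
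and so $\Rpdf\le d\log(1+s)$.

Now take independent inputs, with the first $d$ coordinates of $\Xv_1$ i.i.d.\ $\CN(0,P/d)$, its other coordinates zero, and $\Xv_2\sim\CN(0,(P/t_2)I_{t_2})$. Then $\Jcs=d\log(1+2s)$ and
\[
I(\Xv_1,\Xv_2;\Yv_3)\ge I(\Xv_2;\Yv_3|\Xv_1)=\log(1+b^2P/t_2).
\]
Choosing $b$ large enough for the given $g$, we obtain $\Rcs\ge d\log(1+2s)$. In particular, $\Rpdf>0$ by Theorem~\ref{thm:mult}, and
\[
\Dpdf\ge d\log\frac{1+2s}{1+s},
\qquad
\frac{\Rcs}{\Rpdf}\ge\frac{\log(1+2s)}{\log(1+s)}.
\]
The first bound tends to $d$ as $g\to\infty$, and the second tends to $2$ as $g\to0$.\hfill$\blacksquare$

\end{document}
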